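\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\fin}{\mathrm{fin}}
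\newcommand{\ssing}{\mathrm{ss}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\JL}{\mathcal{J}\!\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Tate cycles on unitary Shimura varieties via the congruence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the special fiber of a compact Shimura variety for $G(U(1,n-1)\times U(n-1,1))$, at a prime that is inert in the real quadratic field and split in the imaginary one. Helm, Tian and Xiao proved that the supersingular locus of $X$ supplies all generic Tate classes of middle degree. We give a short proof based on the Eichler--Shimura congruence relation. It needs no intersection numbers, no count of Tate classes and no automorphic multiplicities. We also prove the precise form of their theorem, on the independence of the supersingular cycles, using only intersection numbers on projective spaces.
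\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The reduction of a Shimura variety often has Tate classes that do not come from characteristic zero, and the generic ones are expected to come from the basic locus. Tian and Xiao \cite{TX} established this for quaternionic Shimura varieties, and Helm, Tian and Xiao \cite{HTX} for the unitary Shimura varieties studied here. Xiao and Zhu \cite{XZ} then found a general method, which van den Hove \cite{vdH} has extended to splitting models.

These proofs follow one plan. One shows that the intersection matrix of the cycles is non-degenerate, and then uses the trace formula to check that there are no more Tate classes than cycles. In \cite{HTX} the first step requires a long Chern class computation on Deligne--Lusztig varieties, a product formula in the Hecke algebra and a determinant identity. In \cite{XZ,vdH} it rests on the geometric Satake equivalence in mixed characteristic. We show that both steps can be avoided in the situation of \cite{HTX}.

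Let us state the result. Let $F$ be a real and $E_0$ an imaginary quadratic field, and put $E=E_0F$. Let $p$ be a prime that is inert in $F$ and split in $E_0$, and let $\gp$ be a place of $E$ above $p$. We fix $n\geq2$ and a prime $\ell\neq p$, and write
\[
q=p^2,\qquad d=n-1,\qquad k=\overline{\FF}_p .
\]
Let $G$ be the unitary similitude group of signatures $(1,n-1)$ and $(n-1,1)$ attached to a division algebra over $E$ that is split at $\gp$. Thus $G(\Q_p)=\Q_p^\times\times\GL_n(E_\gp)$. Fix a neat level $K=K^pK_p$ with $K_p$ hyperspecial. The special fiber $\Sh_{1,n-1}$ of the Shimura variety is smooth and projective over $\FF_q$, of dimension $2d$. Let $X$ be its base change to $k$, let $X^{\ssing}$ be the supersingular locus, and put
\[
H=H^{2d}_{\mathrm{et}}\big(X,\Ql(d)\big).
\]
For an irreducible admissible representation $\pi$ of $G(\AAA^\infty)$ with $\pi^K\neq0$, let $H_\pi$ be the $\pi^K$-isotypic part of $H$. Let $H_\pi^{\fin}\subseteq H_\pi$ be the space of classes fixed by some power of Frobenius.

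\begin{theorem}\label{T:intro}
Let $\alpha_1,\dots,\alpha_n$ be the Satake parameters of $\pi$ at $\gp$, and assume that $\alpha_i/\alpha_j$ is not a root of unity for $i\neq j$. Then every class in $H_\pi^{\fin}$ is a linear combination of classes of irreducible components of $X^{\ssing}$. In particular, the projections of these classes to $H_\pi$ generate $H_\pi^{\fin}$, and the Tate conjecture holds for $H_\pi$.
\end{theorem}

This is \cite[Theorem~1.1]{HTX}, without the hypothesis that $\pi$ has a cuspidal base change. The idea of the proof is as follows. At the generic points of $X$, Frobenius satisfies a polynomial $R$ with coefficients in the Hecke algebra, whose roots on $H_\pi$ are the $q^d\alpha_i/\alpha_j$ with $i\ne j$. Isogeny correspondences are finite away from $X^{\ssing}$, so the $2d$-cycle $R(\Fr)$ on $X\times X$ is supported on $X^{\ssing}\times X^{\ssing}$. Since $\dim X^{\ssing}=d$, it maps $H$ into the span of the supersingular cycles. But it is invertible on $H_\pi^{\fin}$.

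The precise form of the theorem, \cite[Theorem~4.18]{HTX}, also says that the $n$ families $Y_1,\dots,Y_n$ of supersingular cycles are independent when the $\alpha_i$ are distinct. We prove it as Theorem~\ref{T:main}, without the assumption on multiplicities made there. A partial Frobenius carries $Y_j$ to $Y_{j+1}$, so a relation among the cycles can be shifted indefinitely. Intersecting with the projective spaces in $Y_1$ and $Y_n$ gives two linear recurrences. Their characteristic polynomials are coprime when the $\alpha_i$ are distinct, and the relation must then be zero.

Several ingredients are due to others. The cycles $Y_j$ and their description in Section~\ref{S:cycles} come from \cite{HTX}, and the numbers in Proposition~\ref{P:numbers} form the border of the matrix computed there. We reprove what we use. The congruence relation on the $\mu$-ordinary locus goes back to \cite{FC,Bu,Mo}. For $GU(n-1,1)$ at an inert prime, B\"ultel and Wedhorn \cite{BW} proved that isogeny correspondences are finite off the supersingular locus, and Koskivirta \cite{Kos} showed that the error term in the relation is supersingular. See \cite{GHN,Lee} for general versions. The work on congruence relations aims to annihilate the error term, and \cite{Lee} uses the results of \cite{TX,XZ} to do so. Partial Frobenius maps were introduced by Drinfeld \cite{Dr}. As far as we know, the use of the error term to produce Tate cycles is new, as is the argument by recurrences.

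Section~\ref{S:prelim} collects facts on isogenies, Dieudonn\'e modules and Hecke operators. Section~\ref{S:cycles} describes the supersingular locus and states the precise theorem. Theorem~\ref{T:intro} is proved in Section~\ref{S:congruence}, and the precise theorem in Section~\ref{S:relations}.

\section{Preliminaries on isogenies and Dieudonn\'e modules}\label{S:prelim}

\subsection{The Shimura varieties}
We work with the data of \cite{HTX}. Let $D$ be a central division algebra of dimension $n^2$ over $E$, split at $\gp$, with a positive involution of the second kind. Let $\cO_D$ be an order that is stable under the involution and maximal at $p$. Then $G$ is the similitude group of a skew-Hermitian $D$-module of rank one. Let $G'$ be the group of a second such module, with signatures $(0,n)$ and $(n,0)$, which is identified with the first over $\AAA^\infty$.

Kottwitz's moduli spaces \cite{Ko} for $G$ and $G'$ are smooth and projective over $\Z_q$. They classify triples $x=(A,\lambda,\eta)$, where $A$ is an abelian scheme of dimension $2n^2$ with an $\cO_D$-action, $\lambda$ is a compatible prime-to-$p$ polarization, and $\eta$ is a $K^p$-level structure. Put $\cO=\cO_{E_\gp}\simeq\Z_q$. Morita equivalence and $\lambda$ give
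\begin{equation}\label{E:morita}
A[p^\infty]\simeq\cG^n\times(\cG^\vee)^n,
\end{equation}
where $\cG=\cG_x$ is a $p$-divisible $\cO$-module of height $2n$. Under the two embeddings of $\cO$, its de Rham homology splits as $\cD_1\oplus\cD_2$, with summands of rank $n$ and Hodge subbundles $\omega_i\subseteq\cD_i$. The \emph{signature} is the pair of ranks of $\omega_1$ and $\omega_2$. The two moduli problems differ only in the signature, which is $(1,n-1)$ for $G$ and $(0,n)$ for $G'$.

Let $\cX$ be the first moduli space over $W=W(k)$, so that $X=\cX_k$. Let $S=\Sh_{0,n}(k)$ be the finite set of $k$-points of the second, and let $H'$ be the space of functions $S\to\Ql$.

\subsection{Isogenies and deformations}
A \emph{$p$-isogeny of multiplier $p^m$} from $(A,\lambda,\eta)$ to $(A',\lambda',\eta')$ is an element $f\in\Hom_{\cO_D}(A,A')[1/p]$ with $f^*\lambda'=p^m\lambda$ and $f\eta=\eta'$. The signatures may differ. We use the following standard facts; see \cite[I.2, VII.3]{FC}, \cite{RZ} and \cite{Me}.
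\begin{enumerate}
\item[(I1)] Fix $x$ and $m$. By \eqref{E:morita}, to give a $p$-isogeny of multiplier $p^m$ with source $x$ is to give an $\cO$-linear quasi-isogeny with source $\cG_x$.
\item[(I2)] Fix $m$ and $c$. The $p$-isogenies $f$ of multiplier $p^m$ for which $p^cf$ is an isogeny form a scheme that is proper and unramified over the product of the moduli spaces. We call such a family \emph{bounded}.
\item[(I3)] (Serre--Tate, Grothendieck--Messing.) Deformations of a $k$-point to $k[\epsilon]$ correspond to lifts of $\omega_1,\omega_2$ to direct summands of $\cD_1\otimes k[\epsilon]$ and $\cD_2\otimes k[\epsilon]$. A homomorphism of $p$-divisible groups lifts if and only if it respects the lifted subbundles. In particular,
\[
T_X=\Hom(\omega_1,\cD_1/\omega_1)\oplus\Hom(\omega_2,\cD_2/\omega_2).
\]
\end{enumerate}

\subsection{Dieudonn\'e modules}
Let $\tilde\cD_1\oplus\tilde\cD_2$ be the covariant Dieudonn\'e module of $\cG_x$ at a $k$-point $x$. The operators $\sF$ and $\sV$ exchange the two summands. Put
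\[
N=\tilde\cD_1[1/p],\qquad \tau=\sV^{-1}\sF=p^{-1}\sF^2,\qquad L=\tilde\cD_1,\qquad L^+=\sV^{-1}\tilde\cD_2 .
\]
Then $L$ and $L^+$ are $W$-lattices in $N$, and
\begin{equation}\label{E:omega}
\omega_1=p\tau^{-1}L^+/pL,\qquad \omega_2=\sV L/p\sV L^+ .
\end{equation}
Call a lattice $\Lambda\subset N$ \emph{rational} if $\tau\Lambda=\Lambda$. Such a lattice has a basis fixed by $\tau$. Call a pair of lattices $(L,L^+)$ \emph{admissible} if $L$ and $\tau L$ are both sublattices of colength one in $L^+$.

For any two lattices $L,L^+$ in $N$, the sum $L\oplus\sV L^+$ is a Dieudonn\'e module of signature $(1,n-1)$ exactly when $(L,L^+)$ is admissible. It is one of signature $(0,n)$ exactly when $L=L^+$ is rational. By (I1), once the multiplier is fixed, admissible pairs in $N$ classify $p$-isogenies from $x$ to points of $X$, and rational lattices classify $p$-isogenies from $x$ to points of $S$. The point $x$ is supersingular if and only if all slopes of $\tau$ vanish, that is, if and only if $N$ contains a rational lattice.

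\begin{lemma}\label{L:shift}
The map $\Phi(L,L^+)=(L^+,L^++\tau L^+)$ is a bijection from the admissible pairs whose second lattice is not rational to the admissible pairs whose first lattice is not rational. An admissible pair is determined by either of its lattices, provided that this lattice is not rational.
\end{lemma}

\begin{proof}
If $L^+$ is not rational, then $\tau L$ has colength one in the distinct lattices $L^+$ and $\tau L^+$. Hence $\tau L=L^+\cap\tau L^+$, and $\Phi(L,L^+)$ is admissible. If $L$ is not rational, then $L^+=L+\tau L$, and $(L\cap\tau^{-1}L,L)$ is admissible. The two constructions are inverse to each other.
\end{proof}

The first part of the next lemma is the lattice statement behind \cite[Proposition~4.14(3)]{HTX}; compare \cite{VW}.

\begin{lemma}\label{L:dichotomy}
Let $x\in X(k)$.
\begin{enumerate}
\item If $x$ is supersingular, then for each admissible pair $(L,L^+)$ in $N$ there is a rational lattice $\Lambda$ with $\Lambda\subseteq L\subset L^+\subseteq p^{-1}\Lambda$.
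\item If $x$ is not supersingular, then a bounded family contains only finitely many $p$-isogenies from $x$ to points of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a rational lattice $\Lambda_0\subseteq L$ and argue by induction on the length of $L/\Lambda_0$. If $L$ is rational, take $\Lambda=L$. Otherwise the induction hypothesis for $(L\cap\tau^{-1}L,L)$ gives a rational $\Lambda$ with $\Lambda\subseteq L\subseteq p^{-1}\Lambda$. Then $L^+=L+\tau L\subseteq p^{-1}\Lambda$.

(2) Let $(L,L^+)$ be admissible. No lattice is rational, so $L$ determines $L^+$. We must show that only finitely many such $L$ lie between two given lattices.

The Hodge slopes of $(L,\tau)$ are $(-1,0,\dots,0,1)$, so the Hodge polygon has height $-1$ over $[1,n-1]$. The Newton polygon lies on or above it and has the same endpoints. It is convex, is not flat, and has integral break points. These break points therefore have height $-1$ and lie on the Hodge polygon. At such a point a crystal splits as a direct sum, compatibly with both polygons \cite[Theorem~1.6.1]{Ka}. Applying this to $p\tau$, we get $L=L_{<0}\oplus L_0\oplus L_{>0}$ according to the sign of the slopes of $\tau$. Here $\tau L_0=L_0$, and the inclusions $\tau L_{>0}\subset L_{>0}$ and $\tau^{-1}L_{<0}\subset L_{<0}$ have colength one.

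The lattice $L_0$ comes from a $\Z_q$-lattice in $N^{\tau=1}$, so there are finitely many choices for it in a bounded range. Let $J$ and $J'$ be two choices for $L_{>0}$. As $\tau$ is topologically nilpotent on them, we can replace $J$ by some $\tau^rJ$ so that $J'\subseteq J$ and $J'\not\subseteq\tau J$. Then $J=J'+\tau J$, so $J=J'+\tau^sJ$ for all $s\ge1$, and $J=J'$. Thus the choices for $L_{>0}$ form one orbit under $\tau^{\Z}$, and finitely many of them lie in a bounded range. The same argument with $\tau^{-1}$ applies to $L_{<0}$.
\end{proof}

\subsection{Hecke operators at $\gp$}\label{S:hecke}
Let $\scrH$ be the spherical Hecke algebra of $\GL_n(E_\gp)$ with rational coefficients. We view $h\in\scrH$ as a $\GL_n(\cO)$-invariant finite linear combination $\sum_J h(J)[J]$ of $\cO$-lattices $J\subset E_\gp^n$. Let $T_r$ be the sum of the lattices of colength $r$ in $\cO^n$ that contain $p\cO^n$.

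We use the Satake isomorphism in the following form \cite{Gr}. Filter $E_\gp^n$ by the spans of the first $i$ basis vectors, and send a lattice with graded pieces $p^{a_1}\cO,\dots,p^{a_n}\cO$ to $t_1^{a_1}\cdots t_n^{a_n}$. This identifies $\scrH$ with the ring of symmetric Laurent polynomials in the variables $\xi_i$, where
\begin{equation}\label{E:satake}
\xi_i=p^{n+1-2i}t_i,\qquad T_r=p^{r(n-r)}e_r ,
\end{equation}
and $e_r$ is the $r$-th elementary symmetric function of the $\xi_i$. The same rule embeds the spherical Hecke algebra of a standard Levi subgroup in $\Q[t_1^{\pm1},\dots,t_n^{\pm1}]$.

Let $y$ be a geometric point of either moduli space in characteristic zero, and identify the Tate module of $\cG_y$ with $\cO^n$. Each lattice $J$ defines a $p$-isogeny $y\to y_J$ of multiplier $1$. The Hecke correspondence of $h$ is
\[
C_h(y)=\sum_J h(J)[y_J].
\]
By smooth and proper base change, $\scrH$ acts on $H$ and $H'$. On the $\pi$-isotypic parts it acts through $\xi_i\mapsto\alpha_i$. The opposite convention would invert all the $\alpha_i$, which affects none of our statements.

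For $z\in S$, write $\Lambda_z$ for the rational lattice $L=L^+$. For a rational lattice $\Lambda\subset\Lambda_z[1/p]$, let $z\to z_\Lambda$ be the corresponding $p$-isogeny of multiplier $1$. When $\omega_1=0$ and $\omega_2=\cD_2$, Grothendieck--Messing theory shows that $p$-divisible $\cO$-modules and their homomorphisms lift uniquely to $W$. A $\tau$-fixed basis of $\Lambda_z$ thus identifies the lift of $\cG_z$ with $\Sigma^n$, where $\Sigma$ is a fixed group of height $2$. So the Tate module of the lift is $\Lambda_z^{\tau=1}\otimes_{\cO}T_p\Sigma$, functorially in $z$. It follows that for $v\in H'$,
\begin{equation}\label{E:heckeS}
(T_rv)(z)=\sum_\Lambda v(z_\Lambda),
\end{equation}
where $\Lambda$ runs over the rational lattices of colength $r$ in $\Lambda_z$ that contain $p\Lambda_z$.

\section{The supersingular cycles}\label{S:cycles}

\subsection{The cycles $Y_j$}
Consider the proper scheme over $S\times X$ that classifies the isogenies $\phi\colon z\to x$ of multiplier $p$. For such a $\phi$, the map $\psi=p\phi^{-1}$ is also an isogeny. The $k$-points above $z$ are the admissible pairs with
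\[
\Lambda_z\subseteq L\subset L^+\subseteq p^{-1}\Lambda_z .
\]
If $L/\Lambda_z$ has length $j-1$, then $1\le j\le n$ and $\phi$ has height $2j-1$ on $\cG_z$. Let $Y_j$ be the open and closed subscheme where the height is $2j-1$. Let $Y_{j,z}$ be its fiber over $z$, and let $\pr_j\colon Y_j\to X$ be the projection. These are the cycles of \cite{HTX}.

Choose a $\tau$-fixed basis of $\Lambda_z$. This basis and its image under $\sV$ identify both $\cD_1$ and $\cD_2$ at $z$ with $k^n$. We get maps $\phi_i\colon k^n\to\cD_i$ and $\psi_i\colon\cD_i\to k^n$, where $\cD_i$ now refers to $x$. Put
\[
I_i=\im\phi_i=\Ker\psi_i,\qquad P=\phi_1^{-1}(\omega_1),\qquad Q=\psi_2(\omega_2).
\]
Then $I_1\supseteq\omega_1$ has rank $n-j+1$, and $I_2\subseteq\omega_2$ has rank $n-j$. We write $P^{(p)}$ for the Frobenius twist of $P$, obtained by raising coordinates to the $p$-th power. By \eqref{E:omega},
\begin{equation}\label{E:PQ}
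\begin{aligned}
P^{(q)}&=pL^+/p\Lambda_z, &\qquad Q^{(p)}&=pL/p\Lambda_z,\\
\Ker\phi_2=\im\psi_2&=P^{(p)}, &\qquad \Ker\phi_1=\im\psi_1&=Q^{(p)}.
\end{aligned}
\end{equation}
Let $Y_{j,z}^+\subseteq Y_{j,z}$ be the open subset where $L^+$ is not rational, that is, where $P\ne P^{(q)}$. Let $Y_{j,z}^-$ be the open subset where $L$ is not rational, that is, where $Q\neq Q^{(q)}$.

\begin{proposition}\label{P:Y}
\begin{enumerate}
\item The scheme $Y_{j,z}$ is smooth of dimension $d$, and $\pr_j$ identifies its tangent bundle with the subbundle
\begin{equation}\label{E:tangent}
\Hom(\omega_1,I_1/\omega_1)\oplus\Hom(\omega_2/I_2,\cD_2/\omega_2)\subseteq \pr_j^*T_X .
\end{equation}
The map $(P,Q)$ embeds $Y_{j,z}$ in $\Gr(n,j)\times\Gr(n,j-1)$ as the locus where $Q\subset P^{(p)}$ and $Q^{(p)}\subset P$. The first summand of \eqref{E:tangent}, of rank $n-j$, is the kernel of the differential of $Q$. The second, of rank $j-1$, is the kernel of the differential of $P$.
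\item For $j<n$, the map $\Phi$ defines a bijective morphism
\[
\Phi_j\colon Y_{j,z}^+\longrightarrow Y_{j+1,z}^-,\qquad (P,Q)\longmapsto\big(P+P^{(q)},P^{(p)}\big),
\]
between dense open subsets. Every $Y_{j,z}$ is irreducible.
\item The locus $X^{\ssing}$ is closed of pure dimension $d$, and its irreducible components are the images of the $Y_{j,z}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (I3), a first order deformation of $x$ lifts $\phi$ and $\psi$ if and only if the lift of $\omega_2$ contains $I_2\otimes k[\epsilon]$ and the lift of $\omega_1$ lies in $I_1\otimes k[\epsilon]$. So the tangent spaces of $Y_{j,z}$ are given by \eqref{E:tangent} and have dimension $d$.

On the reduced scheme underlying $Y_{j,z}$, the subspaces $P$ and $Q$ form subbundles, so they define a proper map to the product of Grassmannians. By \eqref{E:PQ}, the conditions $L\subset L^+$ and $\tau L\subset L^+$ read $Q\subset P^{(p)}$ and $Q^{(p)}\subset P$. Hence this map is a bijection onto the stated locus. The first condition defines a $\PP^{j-1}$-bundle over $\Gr(n,j)$, and the second imposes $(j-1)(n-j)$ local equations. Every component of $Y_{j,z}$ therefore has dimension at least
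\[
j(n-j)+(j-1)-(j-1)(n-j)=d .
\]
Thus $Y_{j,z}$ is smooth of dimension $d$. A lift of $\omega_1$ inside $I_1$ is equivalent to a lift of $P$ containing $\Ker\phi_1$, and a lift of $\omega_2$ containing $I_2$ is equivalent to a lift of $Q$ inside $\im\psi_2$. This gives the kernels of the two differentials. So $(P,Q)$ is injective on points and on tangent vectors, and is a closed immersion.

(2) The formula and the bijectivity follow from \eqref{E:PQ} and Lemma~\ref{L:shift}. On the complement of $Y_{j,z}^+$ there are finitely many choices of $P$, so this complement has dimension at most $j-1<d$. Likewise the complement of $Y_{j+1,z}^-$ has dimension at most $n-j-1<d$. Since $Y_{1,z}=\PP^d$, irreducibility follows by induction on $j$.

(3) By Lemma~\ref{L:dichotomy}(1), $X^{\ssing}$ is the union of the images of the $Y_{j,z}$. These are closed and irreducible of dimension $d$, because $\pr_j$ is proper and unramified.
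\end{proof}

\subsection{The Jacquet--Langlands map}
Let $[Y_{j,z}]\in H$ be the push-forward of the fundamental class of $Y_{j,z}$. Define
\[
\JL_j\colon H'\to H,\quad v\mapsto\sum_{z\in S}v(z)[Y_{j,z}],\qquad\qquad \JL=\sum_{j=1}^n\JL_j\colon (H')^{\oplus n}\to H .
\]
The image of $\JL$ is the span of the classes of the components of $X^{\ssing}$. The construction is compatible with changes of $\eta$ and $K^p$, so $\JL$ commutes with the prime-to-$p$ Hecke operators. Here is the precise form of the main theorem.

\begin{theorem}\label{T:main}
Let $\pi$ be an irreducible admissible representation of $G(\AAA^\infty)$ with $\pi^K\neq0$ and with Satake parameters $\alpha_1,\dots,\alpha_n$ at $\gp$.
\begin{enumerate}
\item The kernel of $\JL$ is annihilated by $\Delta=\prod_{i<j}(\xi_i-\xi_j)^2\in\scrH$. In particular, if the $\alpha_i$ are distinct, then $\JL$ is injective on $(H'_\pi)^{\oplus n}$.
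\item Suppose that $\pi$ is the finite part of a cohomological automorphic representation of $G$ or $G'$ with cuspidal base change to $\GL_n(\AAA_E)\times\AAA_{E_0}^\times$. If $\alpha_i/\alpha_j$ is not a root of unity for $i\ne j$, then $\JL$ induces an isomorphism $(H'_\pi)^{\oplus n}\xrightarrow{\sim}H_\pi^{\fin}$.
\end{enumerate}
\end{theorem}

The proof is completed at the end of Section~\ref{S:relations}. Base change enters only to show that the $\pi$-isotypic and $\pi^p$-isotypic components agree, as it does in the formulation of \cite[Theorem~4.18]{HTX}.

\section{The congruence relation and Tate classes}\label{S:congruence}

\subsection{Frobenius}
Let $\Fr\colon X\to X$ be the endomorphism
\[
(A,\lambda,\eta)\longmapsto\big(A^{(q)},\lambda^{(q)},p^{-1}\eta^{(q)}\big).
\]
If $F_A\colon A\to A^{(q)}$ is the relative $q$-Frobenius, then $p^{-1}F_A$ is a $p$-isogeny $x\to\Fr(x)$ of multiplier $1$.

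The map $\Fr$ is the $q$-Frobenius of $X$ composed with a central prime-to-$p$ Hecke automorphism. This automorphism has finite order, since $p$ lies in a compact subgroup of $(\AAA^{\infty,p})^\times$. So $q^{-d}\Fr^*$ acts on $H$ as the geometric Frobenius times a commuting operator of finite order. Since $\Fr_*\Fr^*=q^{2d}$, we conclude that
\begin{equation}\label{E:finiteorder}
q^{-d}\Fr_*\ \text{ preserves $H_\pi^{\fin}$ and has finite order on it.}
\end{equation}
Define
\[
R(t)=\prod_{i\neq j}\big(t-q^d\xi_i/\xi_j\big)=\sum_r h_rt^r\in\scrH[t].
\]
We first recall the density of the $\mu$-ordinary locus \cite{We}, which is easy in our case.

\begin{lemma}\label{L:ordinary}
At a geometric generic point $x$ of $X$ we have $\cG_x=\cG_1\times\cG_2\times\cG_3$, where $\cG_1$ is multiplicative of height $2$, $\cG_3$ is \'etale of height $2$, and $\cG_2$ has signature $(0,n-2)$. The kernel of $F_A$ on $\cG_x$ is $\cG_1[p^2]\times\cG_2[p]$. The same holds at every point of $X$ that is $p$-isogenous to $x$.
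\end{lemma}

\begin{proof}
Consider $\sV^2\colon\cD_1\to\omega_1^{(q)}$. Every component of $X$ has a $k$-point that is not supersingular. At this point $\sV^2\ne0$, because $L$ is not rational. Under the identification in (I3), $\sV^2$ is constant along first order deformations, while the line $\omega_1$ can be moved in any direction. So $\sV^2|_{\omega_1}$ does not vanish identically on the component. Hence $\sV$ is not nilpotent at $x$, and $\cG_x$ has a non-zero \'etale part. The same argument for $\cG^\vee$, with the indices $1$ and $2$ exchanged, gives a non-zero multiplicative part. Both properties are invariant under isogeny.

An \'etale part of height $2a$ contributes $a$ to the rank of $\omega_1$, and a multiplicative part of height $2b$ contributes $b$ to the rank of $\cD_2/\omega_2$. So $a=b=1$, and the remaining factor has signature $(0,n-2)$. On its Dieudonn\'e module $p^{-1}\sV^2$ is bijective. This gives the kernel of $F_A$.
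\end{proof}

\begin{lemma}\label{L:pointwise}
Let $x\in X(\kappa)$ be a geometric generic point, and let $\tilde x\in\cX(W(\kappa))$ be a lift, with geometric generic fiber $y$. Then
\[
\sum_r\Fr^r_*\,\red\big(C_{h_r}(y)\big)=0
\]
as a zero-cycle on $X_\kappa$, where $\red$ denotes reduction of points.
\end{lemma}

\begin{proof}
The multiplicative part and the connected part of $\cG_{\tilde x}$ define a flag of type $(1,n-2,1)$ in the Tate module of $\cG_y$. Choose the basis of the Tate module so that this is the standard flag. A lattice $J$ then has three graded pieces, $\gr J=(J_1,J_2,J_3)$.

The quasi-isogeny $\cG_y\to\cG_{y_J}$ extends over a finite extension of $W(\kappa)$, and it respects multiplicative and connected parts. On the $i$-th graded piece it is determined by $J_i$, because a finite flat subgroup is the closure of its generic fiber. Over the perfect field $\kappa$ the filtration splits functorially. By (I1), the point $\red(y_J)$ therefore depends only on $\gr J$. Call it $\rho(\gr J)$.

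Replacing $J_i$ by $p^{-1}J_i$ multiplies the quasi-isogeny by $p$ on the $i$-th factor. By Lemma~\ref{L:ordinary}, $p^{-1}F_A$ is, up to isomorphism, multiplication by $p$, $1$ and $p^{-1}$ on the three factors. Hence
\[
\Fr\big(\rho(J_1,J_2,J_3)\big)=\rho\big(p^{-1}J_1,J_2,pJ_3\big).
\]
Let $M=\GL_1\times\GL_{n-2}\times\GL_1$, and let $u$ be its central element $(p^{-1},1,p)$. The zero-cycle in question is the image under $\rho$ of $\sum_ru^r\,\gr(h_r)$, which is an element of the spherical Hecke algebra of $M$. The Satake embedding for $M$ sends $\gr(h_r)$ to $h_r(\xi)$. By \eqref{E:satake}, it sends $u$ to $t_n/t_1=q^d\xi_n/\xi_1$. This is a root of $R$, so the element is zero.
\end{proof}

\begin{proposition}\label{P:congruence}
The endomorphism $\sum_r\Fr_*^r\circ h_r$ of $H$ takes values in the span of the classes of the irreducible components of $X^{\ssing}$.
\end{proposition}

\begin{proof}
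Let $\overline C_h$ be the specialization of the cycle $C_h$, obtained by taking its closure in $\cX\times_W\cX$ and intersecting with the special fiber. Cycle classes commute with specialization \cite[\S20.3]{Fu}. So our endomorphism is induced by the $2d$-cycle
\[
\Xi=\sum_r(1\times\Fr^r)_*\overline C_{h_r}\qquad\text{on }X\times X .
\]

Take $x$ and $\tilde x$ as in Lemma~\ref{L:pointwise}. The map $\tilde x\colon\Spec W(\kappa)\to\cX$ is flat, since the local ring of $\cX$ at a generic point of $X$ is a discrete valuation ring with uniformizer $p$. Flat pull-back commutes with closure and with intersection with the special fiber. Hence the fiber of $\overline C_h$ over $x$ is $\red(C_h(y))$, and the fiber of $\Xi$ over $x$ is zero by Lemma~\ref{L:pointwise}. This means that no component of $\Xi$ dominates a component of $X$ under the first projection.

By (I2), the pairs of points in the support of $\Xi$ are joined by $p$-isogenies from a bounded family. By Lemma~\ref{L:dichotomy}(2), the support thus has finite fibers over $X\setminus X^{\ssing}$. A component of $\Xi$ has dimension $2d$, so if its first projection met $X\setminus X^{\ssing}$, it would dominate a component of $X$. Therefore $\Xi$ is supported on $X^{\ssing}\times X$. As supersingularity is invariant under isogeny, $\Xi$ is supported on $X^{\ssing}\times X^{\ssing}$.

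Since $\dim X^{\ssing}=d$, the cycle $\Xi$ is a linear combination of products $Z\times Z'$ of irreducible components of $X^{\ssing}$. Such a product acts on $H$ by $c\mapsto(c\cdot[Z])\,[Z']$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:intro}}
On $H_\pi^{\fin}$, the endomorphism of Proposition~\ref{P:congruence} equals
\[
\prod_{i\ne j}q^d\big(q^{-d}\Fr_*-\alpha_i/\alpha_j\big).
\]
By \eqref{E:finiteorder} and the hypothesis, each factor is an automorphism of $H_\pi^{\fin}$. So $H_\pi^{\fin}$ lies in the image of the endomorphism, and hence in the span of the supersingular cycles. \qed

\section{Relations among the supersingular cycles}\label{S:relations}

We first intersect $Y_j$ with the projective spaces $Y_{1,z'}$ and $Y_{n,z'}$. We then show that a relation among the cycles can be shifted.

\begin{proposition}\label{P:numbers}
For $v\in H'$, $z'\in S$ and $1\le j\le n$, we have
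\begin{align*}
\JL_j(v)\cdot[Y_{1,z'}]&=(-p)^{n-j}(n-j+1)\,(T_{j-1}v)(z'),\\
\JL_j(v)\cdot[Y_{n,z'}]&=(-p)^{j-1}j\,(T_n^{-1}T_jv)(z').
\end{align*}
\end{proposition}

\begin{proof}
Let $i\in\{1,n\}$ and $\Lambda'=\Lambda_{z'}$. In this proof $\phi$, $I_1$, $I_2$ refer to $Y_j$, while $\phi'$, $\psi'$, $P$, $Q$ refer to $Y_{i,z'}$. On $Y_j\times_XY_{i,z'}$ the $p$-isogeny $\phi^{-1}\phi'$ is locally constant, by (I2). So this fiber product is a disjoint union of closed subschemes $Z_\Lambda\subseteq Y_{i,z'}$, indexed by rational lattices $\Lambda$, and $Z_\Lambda$ lies over $z'_\Lambda\in S$. The points of $Z_\Lambda$ are the pairs $(L,L^+)$ in $Y_{i,z'}$ such that $\Lambda$ has colength $j-1$ in $L$ and $L^+\subseteq p^{-1}\Lambda$.

If $Z_\Lambda$ is smooth, its contribution to the intersection number is the degree of the top Chern class of $T_X/(T_{Y_j}+T_{Y_i})$. This is the excess intersection formula \cite[Theorem~6.3]{Fu}, applied to the diagonal of $X$. We will see that each non-empty $Z_\Lambda$ is a projective space $\PP^m$, and that this bundle is the Frobenius pull-back of $\Omega^1_{\PP^m}$. The contribution is then $(-p)^m(m+1)$.

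Let $i=1$, so that $L=\Lambda'$ and $P$ is a line. Then $Z_\Lambda$ is non-empty exactly when $\Lambda$ has colength $j-1$ in $\Lambda'$ and contains $p\Lambda'$. Choose the basis of $\Lambda'$ so that $B=\Lambda/p\Lambda'$ is a coordinate subspace. The points of $Z_\Lambda$ are the lines $P\subseteq B$. By \eqref{E:tangent}, its tangent spaces have dimension $n-j$, so $Z_\Lambda=\PP^{n-j}$, and the excess bundle is $\Hom(I_2,\cD_2/\omega_2)$. By \eqref{E:PQ}, the map $\phi'_2$ induces $B/P^{(p)}\simeq I_2$, and $\psi'_2$ induces $\cD_2/\omega_2\simeq P^{(p)}$. So the excess bundle is $\Hom(B/P,P)^{(p)}$, as claimed.

Let $i=n$, so that $L^+=p^{-1}\Lambda'$ and $Q$ is a hyperplane. Then $Z_\Lambda$ is non-empty exactly when $\Lambda$ has colength $j$ in $p^{-1}\Lambda'$ and contains $\Lambda'$. Choose the basis so that $B=p\Lambda/p\Lambda'$ is a coordinate subspace. The points of $Z_\Lambda$ are the hyperplanes $Q\supseteq B$. By \eqref{E:tangent}, we get $Z_\Lambda=\PP^{j-1}$, with excess bundle $\Hom(\omega_1,\cD_1/I_1)$. The map $\phi'_1$ induces $k^n/Q^{(p)}\simeq\omega_1$, and $\psi'_1$ induces $\cD_1/I_1\simeq Q^{(p)}/B$. So the excess bundle is $\Hom(k^n/Q,Q/B)^{(p)}$, as claimed.

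Summing over $\Lambda$ and using \eqref{E:heckeS} gives both formulas.
\end{proof}

\begin{lemma}\label{L:degree}
The morphism $\Phi_j\colon Y_{j,z}^+\to Y_{j+1,z}^-$ has degree $p^{2j-1}$.
\end{lemma}

\begin{proof}
Let $\cP\subset\Gr(n,j)$ be the reduced locus where $\dim(P+P^{(q)})=j+1$. The projections
\[
a\colon Y_{j,z}^+\to\cP,\quad (P,Q)\mapsto P,\qquad\qquad b\colon Y_{j+1,z}^-\to\cP,\quad (P',Q')\mapsto Q',
\]
are bijective, because $Q^{(p)}=P\cap P^{(q)}$ and $P'^{(p)}=Q'+Q'^{(q)}$. These formulas also show that the $p$-th power of a rational function on either source comes from $\cP$. The degree of such a map is $p^r$, where $r$ is the generic rank of the kernel of its differential. Proposition~\ref{P:Y}(1) gives $\deg a=p^{j-1}$ and $\deg b=p^{n-j-1}$. Finally, $b\circ\Phi_j$ is $a$ followed by the $p$-Frobenius of $\cP$, which has degree $p^{d}$. Hence $\deg\Phi_j=p^{d+(j-1)-(n-j-1)}=p^{2j-1}$.
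\end{proof}

\begin{proposition}\label{P:shift}
If $\sum_{j=1}^n\JL_j(v_j)=0$, then $\sum_{j=1}^{n-1}p^{2j-1}\JL_{j+1}(v_j)$ lies in the image of $\JL_1$.
\end{proposition}

\begin{proof}
Let $U^+=X\setminus\pr_n(Y_n)$ and $U^-=X\setminus\pr_1(Y_1)$. These are the open sets where $L^+$, respectively $L$, is not rational. Let $\Gamma$ be the set of pairs $(x,x')$ joined by a $p$-isogeny $f$ of multiplier $1$ that identifies $L_x^+$ with $L_{x'}$. Since $\sF\tilde\cD_2=pL^+$, this condition says that $f$ induces an isogeny $\cG_x\to\cG_{x'}$ of height $2$ and that $f_*\circ\sF$ vanishes on $\cD_2^{(p)}$. These are closed conditions on a bounded family, so $\Gamma$ is closed in $X\times X$. Give it the reduced structure, and put
\[
\Gamma^\circ=\Gamma\cap(U^+\times X)=\Gamma\cap(X\times U^-).
\]
The projections $\Gamma^\circ\to U^\pm$ are proper, and they are bijective on $k$-points by Lemma~\ref{L:shift}. So they are universal homeomorphisms, and they induce isomorphisms on $\ell$-adic Borel--Moore homology. As $U^\pm$ are smooth, we obtain an isomorphism
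\[
\Phi_*\colon H^{2d}_{\mathrm{et}}\big(U^+,\Ql(d)\big)\xrightarrow{\ \sim\ }H^{2d}_{\mathrm{et}}\big(U^-,\Ql(d)\big).
\]
For $j<n$, push the fundamental class of $Y_{j,z}^+$ forward along the proper map $(\pr_j,\pr_{j+1}\Phi_j)$ to $\Gamma^\circ$, and then to $U^+$ and to $U^-$. By Lemma~\ref{L:degree},
\[
\Phi_*\big([Y_{j,z}]|_{U^+}\big)=p^{2j-1}[Y_{j+1,z}]|_{U^-}.
\]
Also $[Y_{n,z}]|_{U^+}=0$. Restricting the given relation to $U^+$ and applying $\Phi_*$, we see that $\sum_{j<n}p^{2j-1}\JL_{j+1}(v_j)$ vanishes on $U^-$. By the localization sequence, it is a linear combination of the classes of the components of $X\setminus U^-=\pr_1(Y_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(1)}
We absorb the powers of $p$ by putting $c_j=(-1)^jp^{(j-1)^2-dj}$ and
\[
\cK=\Big\{(w_1,\dots,w_n)\in(H')^{\oplus n}\ \Big|\ \sum_{j}c_j\JL_j(w_j)=0\Big\}.
\]
It is enough to show that $\Delta$ annihilates $\cK$. By \eqref{E:satake},
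\[
c_j(-p)^{n-j}T_{j-1}=(-1)^ne_{j-1},\qquad c_j(-p)^{j-1}T_j=-e_j,\qquad c_jp^{2j-1}=-p^dc_{j+1}.
\]
By the first two identities and Proposition~\ref{P:numbers}, every element of $\cK$ satisfies
\begin{equation}\label{E:recurrences}
\sum_{j=1}^n(n-j+1)\,e_{j-1}w_j=0,\qquad\sum_{j=1}^nj\,e_jw_j=0 .
\end{equation}
By the third identity and Proposition~\ref{P:shift}, for each $(w_1,\dots,w_n)\in\cK$ there is a $w_0\in H'$ with $(w_0,\dots,w_{n-1})\in\cK$. Repeating this, we get a sequence $(w_i)_{i\le n}$ such that $(w_{1-r},\dots,w_{n-r})\in\cK$ for all $r\geq0$.

Define an $\scrH$-linear map $w\colon\scrH[s]\to H'$ by $w(s^r)=w_{n-r}$, and put $g(s)=\prod_i(s+\xi_i)$. Then
\[
g'=\sum_{j=1}^n(n-j+1)\,e_{j-1}s^{n-j},\qquad ng-sg'=\sum_{j=1}^nj\,e_js^{n-j}.
\]
The relations \eqref{E:recurrences} for $(w_{1-r},\dots,w_{n-r})$ say that $w$ kills $s^rg'$ and $s^r(ng-sg')$. So $w$ kills the ideal $(g,g')$, which contains the discriminant $\Delta$ of $g$. Hence $\Delta w_j=w(\Delta s^{n-j})=0$ for every $j$. If the $\alpha_i$ are distinct, then $\Delta$ acts on $H'_\pi$ by a non-zero scalar, and the injectivity follows. \qed

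\subsection{Proof of Theorem~\ref{T:main}(2)}
We use cohomological base change in the following form (\cite{CL,La}; for similitude groups see also \cite[Theorem~VI.2.1]{HT} and \cite{Sh}). A cohomological automorphic representation of $G$ or $G'$ has a base change to an isobaric automorphic representation of $\GL_n(\AAA_E)\times\AAA_{E_0}^\times$, which is compatible with local base change at the split prime $p$ and at almost all other primes.

Suppose that $\pi_1$ occurs in $H$ or $H'$ and that $\pi_1^p\simeq\pi^p$. The base changes of $\pi_1$ and $\pi$ agree at almost all places, so they are isomorphic by strong multiplicity one \cite{JS}. Local base change is injective at a split prime, so $\pi_1\simeq\pi$. Thus $H_\pi$ and $H'_\pi$ are the $\pi^p$-isotypic components of the semisimple prime-to-$p$ Hecke modules $H$ and $H'$.

It follows that $\JL$ commutes with the projections onto these components. Cycle classes are fixed by a power of Frobenius, so $\JL$ maps $(H'_\pi)^{\oplus n}$ into $H_\pi^{\fin}$. This map is injective by part (1). By Theorem~\ref{T:intro}, every class in $H_\pi^{\fin}$ has the form $\JL(v)$, and we may replace $v$ by its projection to $(H'_\pi)^{\oplus n}$. So the map is also surjective. \qed

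\end{document}
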